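\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ga}{\gamma}\newcommand{\Ga}{\Gamma}\newcommand{\La}{\Lambda}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{From the spinodal to the droplets in the van der Waals limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the derivatives at $h=0^+$ of the pressure of the Kac--Ising model of
range $\ga^{-1}$, in dimension $d\ge2$, at every inverse temperature $\beta>1$.
They change behaviour at the order $\ga^{-d}$. For $k=o(\ga^{-d})$ (for
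$k\log k=o(\ga^{-2})$ if $d=2$), the $k$-th derivative is asymptotic to that of
mean field theory, whose growth is governed by the spinodal point. For a set of
orders $k\ge\ga^{-d}$ of positive density, starting below $C\ga^{-d}$, it has size
$(k\ga^d)^{k/(d-1)}k!$ up to a factor $C^k$, uniformly in $\ga$. In particular,
the non-analyticity proved by Friedli and Pfister at low temperature holds in the
whole mean field coexistence region.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the theory of van der Waals, the gas branch of an isotherm continues
analytically through the condensation point, and the resulting metastable branch
ends at a spinodal point. For interactions of finite range, the droplet picture of
Fisher \cite{F} and Langer \cite{L} predicts instead a singularity at the
condensation point itself. Isakov \cite{I} proved this for the Ising model at low
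temperature, and Friedli and Pfister \cite{FP2} for the two-phase models of
Pirogov--Sinai theory.

Kac potentials connect the two pictures. Their range $\ga^{-1}$ is finite, but the
van der Waals theory is recovered when $\ga\searrow0$ \cite{LP}. For the step
potential, large $\beta$ and small $\ga$, Friedli and Pfister \cite{FP1} showed
that the pressure has no analytic continuation at $h=0$. Its $k$-th derivative is
at most $C^kk!$ for $k\le\ga^{-d}$, and grows like $k!^{d/(d-1)}$ along a sequence
$k_1<k_2<\dots$ that depends on $\ga$. (The announcement \cite{FP3} states the lower
bound for all $k$ above a threshold depending on $\ga$.) To our knowledge this is
still the best result on the question. Heuristic discussions of the relation between the
spinodal and the droplet singularity can be found in \cite{K,AMS}.

Three points are left open by \cite{FP1,FP3}. First, phases coexist for all
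$\beta>1$ when $\ga$ is small \cite{CP,BZ1}, and not only for large $\beta$.
Second, no upper bound is given on the order at which the droplets appear. Third,
the bound $C^kk!$ does not identify the derivatives of low order, and does not
involve the spinodal. We address all three.

\subsection{Mean Field and Kac Potentials}
Let $d\ge2$. Let $J\ge0$ be an even, bounded, Riemann integrable function on
$\mathbb R^d$, supported in $[-1,1]^d$, with $\int J=1$, and bounded below by a
positive constant near the origin. The step function of \cite{FP1} is an example.
On $\bZ^d$ set $J_\ga(0)=0$ and $J_\ga(x)=c_\ga\ga^dJ(\ga x)$ for $x\ne0$, where
$c_\ga$ is such that $\sum_xJ_\ga(x)=1$. The pressure is the limit along cubes
\[
p_\ga(h)=\lim_{\La\nearrow\bZ^d}\frac1{\beta|\La|}\log\sum_{\sigma\in\{\pm1\}^\La}
\exp\Big(\beta\sum_{\{x,y\}\subset\La}J_\ga(x-y)\sigma_x\sigma_y
+\beta h\sum_{x\in\La}\sigma_x\Big),
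\]
and the free energy $f_\ga$ is its Legendre transform.

Fix $\beta>1$. For $h\ge0$ let $m(h)$ be the positive solution of
$m=\tanh\beta(m+h)$. The mean field pressure is
\[
p_0(h)=-\tfrac12m(h)^2+\beta^{-1}\log\big(2\cosh\beta(m(h)+h)\big).
\]
We have $p_0'=m$ and $\kappa(h):=\beta(1-m(h)^2)<1$. We also write $p_0$ for the
analytic continuation through $h=0$. It ends at the spinodal field $-h_s$, where
\[
m_s=\sqrt{1-1/\beta},\qquad h_s=m_s-\beta^{-1}\operatorname{artanh}m_s>0 .
\]
As we check in Section \ref{Slow}, when $k\to\infty$,
\begin{equation}\label{MF}
\frac{p_0^{(k)}(0)}{k!}\sim\frac{(-1)^k}{2\sqrt{\pi\beta m_s}}\,k^{-5/2}\,h_s^{3/2-k}.
\end{equation}

\subsection{The Crossover; Main Results}
In the following statements $\beta>1$ is arbitrary and $0<\ga<\ga_0$. The positive
constants $\ga_0,h_0,c,C$ depend only on $d,\beta,J$. Derivatives of $p_\ga$ at $0$ are
taken from the right. Set
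\[
B_k=\max(1,k\ga^d)^{1/(d-1)} .
\]

\begin{theo}[Droplet regime]\label{T1}
The pressure $p_\ga$ is $C^\infty$ on $[0,h_0]$, and the following hold.

\noindent1) For all $k\ge1$, $\sup_{[0,h_0]}|p_\ga^{(k)}|\le(CB_k)^kk!$.

\noindent2) For every $q\ge\ga^{-d}$, the interval $[q,Cq]$ contains at least $cq$
consecutive integers $k$ such that
\[
(-1)^kp_\ga^{(k)}(0)\ge(cB_k)^kk!\,.
\]
3) For all $k\ge\ga^{-d}$, $\sup_{[0,h_0]}|p_\ga^{(k)}|\ge(cB_k)^kk!$.
\end{theo}

\begin{cor}\label{C1}
The pressure has no analytic continuation along $h\searrow0$, and $f_\ga$ has none
along $m\searrow m^*:=p_\ga'(0)$.
\end{cor}

Let $g_k=1$ if $d\ge3$, and $g_k=\log(ek)$ if $d=2$.

\begin{theo}[Spinodal regime]\label{T2}
We have $|p_\ga(0)-p_0(0)|\le C\ga^d$, and for all $k\ge1$ with $kg_k\le c\ga^{-d}$,
\[
\big|p_\ga^{(k)}(0)-p_0^{(k)}(0)\big|\le C\,(kg_k\ga^d)\;k!\,k^{-5/2}h_s^{-k}.
\]
\end{theo}

By \eqref{MF}, the ratio $p_\ga^{(k)}(0)/p_0^{(k)}(0)$ equals $1+O(kg_k\ga^d)$ for
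large $k$ in this range. By Theorem \ref{T1}, with $q$ a large multiple of
$\ga^{-d}$, the same ratio exceeds $2^k$ for some $k\le C\ga^{-d}$. The crossover
therefore takes place at the order $\ga^{-d}$, up to a logarithm when $d=2$.
Summing the bound of Theorem \ref{T2} and using \eqref{MF} shows that the
equilibrium isotherm determines the whole metastable branch:

\begin{cor}\label{C2}
If $k\ge1$ and $kg_k\le c\ga^{-d}$, then for all complex $h$ with $|h|\le h_s$,
\[
\Big|\sum_{j=0}^k\frac{p_\ga^{(j)}(0)}{j!}h^j-p_0(h)\Big|\le C(\ga^d+k^{-3/2}).
\]
\end{cor}

The restricted phases of \cite{BZ2,FP1} are controlled by a low temperature
expansion, so another method is needed. It has three steps.
\begin{enumerate}
\item We use a random cluster representation centred at the mean field solution.
It is a variant of the Edwards--Sokal coupling \cite{ES}. Bonds of this type between
minority spins were used by Klein and coworkers, following \cite{CK}, to map the
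spinodal onto a percolation threshold; see \cite{K}. The representation is monotone
in the volume, and we show that its clusters have surface order tails at every
$\beta>1$.
\item We exclude large clusters and bound the resulting partition functions in a
complex field, by induction on the volume. Only real probabilities enter the
hypothesis. (For other probabilistic approaches to analyticity see \cite{O,DG}.) The
domains obtained are nearly optimal, which allows us to run Isakov's
argument. The use of clusters as droplets goes back to Kunz and Souillard
\cite{KS} for percolation. As in \cite{FP1,FP2}, we select an extremal size and
never solve an isoperimetric problem.
\item For low orders we expand in loops. The weights are nonnegative, as in the loop
series of \cite{CC,SWW}, and the loops lie inside the clusters. The expansion can thus be
truncated with an error $e^{-c\ga^{-d}}$. The remaining diagrams are estimated up
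to the spinodal.
\end{enumerate}
Sections \ref{Sclu} and \ref{Scon} contain the first step, Sections \ref{Sres} and
\ref{Shigh} the second, and Section \ref{Slow} the third. Appendix \ref{App}
contains two analytic lemmas.

\smallskip\noindent\emph{Conventions.} We write $N=\ga^{-d}$ and
\[
\Phi(n)=\min\big(n,N^{1/d}n^{1-1/d}\big)\ge\sqrt n .
\]
The constants $c,C$ may change from line to line and never depend on $\ga$, which is
always assumed small enough. The coefficient of $z^k$ in $F$ is denoted $[z^k]F$.

\section{Cluster Description}\label{Sclu}
Fix $h\ge0$ and write
\[
m=m(h),\quad\rho=\tfrac{1-m}2<\tfrac12,\quad\alpha=1-\rho,\quad v=\rho\alpha,\quad
K_{xy}=4\beta J_\ga(x-y),
\]
so that $v\sum_yK_{xy}=\kappa<1$. Let $\mu$ be the product measure under which
$\sigma_x=-1$ with probability $\rho$. The variable $\eta_x=(m-\sigma_x)/2$ equals
$\alpha$ if $\sigma_x=-1$ and $-\rho$ otherwise. It is centred under $\mu$.

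Consider the Gibbs measure in a finite set $\La$, with every outside spin replaced
by the number $m$. Substituting $\sigma=m-2\eta$ shows that it equals
$\Xi_\La^{-1}\exp(\sum_{\{x,y\}\subset\La}K_{xy}\eta_x\eta_y)\,\mu$, where $\Xi_\La$ is the
normalization, and that
\begin{equation}\label{pXi}
\beta p_\ga(h)=\beta p_0(h)+\lim_{\La\nearrow\bZ^d}|\La|^{-1}\log\Xi_\La .
\end{equation}
By Jensen's inequality, $\Xi_\La$ increases with $\La$.

The quantity $a_{xy}=\eta_x\eta_y+v$ equals $\alpha$ for two minus spins, $\rho$ for
two plus spins, and $0$ otherwise. Given $\sigma$, put on each pair $e\subset\La$ an
independent Poisson number $\omega_e$ of edges, with mean $K_ea_e$. The joint law is
\begin{equation}\label{joint}
\bP_\La(\sigma,\omega)=\Xi_\La^{-1}\mu(\sigma)\prod_{e\subset\La}
e^{-vK_e}\frac{(K_ea_e)^{\omega_e}}{\omega_e!}.
\end{equation}
The \emph{clusters} are the connected components of the multigraph $\omega$. The
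spin is constant on each of them, and is regarded as part of the cluster. We write
$\cC_x$ for the cluster of $x$, $|\cC|$ for the number of vertices of $\cC$, and
$\ell(\cC)=\#\text{edges}-|\cC|+1$. Formula \eqref{joint} gives the \emph{Markov
property}: given $\cC_x=\cC$, the rest of the configuration has law
$\bP_{\La\setminus\cC}$.

Let $\Pi_\La$ be the law of independent Poisson variables with means $vK_e$. In
\eqref{joint}, a cluster has weight $\rho^{1-\ell}$ relative to $\Pi_\La$ if it is minus,
and $\alpha^{1-\ell}$ if it is plus. Given $\omega$, the signs are therefore
independent, and a cluster is minus with probability
\begin{equation}\label{pi}
\pi(\ell)=\frac{\rho^{1-\ell}}{\rho^{1-\ell}+\alpha^{1-\ell}}\ge\pi(0)=\rho .
\end{equation}
All of this, and the results of the present section, remain valid when the
$K_e$ are replaced by smaller nonnegative couplings.

\begin{lem}\label{mono}
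The law of $\omega$ is stochastically increasing in the couplings, and hence in $\La$.
\end{lem}
\begin{proof}
This law is reversible for the dynamics in which each edge dies at rate $1$ and an edge is
born on $e$ at rate $K_e\bE_\La[a_e|\omega]$. Let $\pi_x=\pi(\ell(\cC_x))$, an increasing
function of $\omega$. If $\cC_x\neq\cC_y$, then
$\bE[a_{xy}|\omega]=v+(\pi_x-\rho)(\pi_y-\rho)$. If $\cC_x=\cC_y$, then
\[
\bE[a_{xy}|\omega]=\rho+\pi_x(\alpha-\rho)=v+\bE[\eta_x^2|\omega]\ge v+(\pi_x-\rho)^2 .
\]
So the birth rates increase with $\omega$ and with the couplings, and Holley's
coupling \cite{H} applies.
\end{proof}

\begin{lem}\label{plus}
At $h=0$, $\bP_\La(\cC_x\text{ is plus},\,|\cC_x|=n)\le Ce^{-cn}$.
\end{lem}
\begin{proof}
Comparison with a branching process of mean $\kappa<1$ gives
$\Pi_\La(|\cC_x|=n)\le Ce^{-c_0n}$. For a plus cluster $\cC$,
\[
\bP_\La(\cC_x=\cC)=\Pi_\La(\cC_x=\cC)\,\alpha^{1-\ell}\,\Xi_{\La\setminus\cC}/\Xi_\La
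\le2^{\ell}\,\Pi_\La(\cC_x=\cC),
\]
where signs are ignored under $\Pi_\La$. This treats $\ell\le c_0n$. For $\ell>c_0n$
use $1-\pi(\ell)\le(\rho/\alpha)^{\ell-1}$.
\end{proof}

The following estimate is proved in Section \ref{Scon}.

\begin{pro}\label{tail}
There is $h_0>0$ such that for all $h\in[0,h_0]$, $\La$, $x$ and $n$,
\[
\bP_\La(\cC_x\text{ has at least }n\text{ edges})\le Ce^{-c\Phi(n)} .
\]
\end{pro}

\begin{cor}\label{trees}
There is $\eps_\ga\to0$ such that, for $h\in[0,h_0]$, all $\La$ and all $x\ne y$, the events
$\{\cC_x\text{ is not a tree}\}$ and $\{y\in\cC_x\}$ have probability at most $\eps_\ga$.
\end{cor}
\begin{proof}
Given $\sigma$, the mean of $\omega_e$ is at most $K_e\le C/N$, and
$\sum_yK_{xy}\le4\beta$. The expected number of paths of at most $j$ edges that start
at $x$ and either end at $y$ or close a cycle is thus at most $C_j/N$. Let
$\ga\to0$ and then $j\to\infty$, using Proposition \ref{tail}.
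\end{proof}

\section{Contours and the Tail of the Clusters}\label{Scon}
Peierls bounds for Kac models at all $\beta>1$ are due to \cite{CP,BZ1}. We need a
version with the exact scale $N$ in the exponent, so we give a proof. The idea of
cutting along a well chosen layer comes from \cite{BZ1}. Until Section \ref{Sproof}
we take $h=0$.

\subsection{Definition of Contours}
We use three parameters, chosen in this order: a large integer $w$, a small
$\zeta>0$ and a small $\delta>0$. Partition $\bZ^d$ into \emph{cells}, which are cubes of
side $\lfloor\delta/\ga\rfloor$. Group them into cubic \emph{boxes} $Q$ of side in
$(\ga^{-1},2\ga^{-1}]$. Two boxes are adjacent if they touch, possibly at a corner,
and connectedness and distance of boxes refer to this relation. Let $Q^*$ be the union of
$Q$ and the adjacent boxes. In this section the size of a set of boxes is its number of boxes.
The volume $\La$ is a cube made of boxes, and $\sigma_x=m$ outside $\La$.

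Let $u_x$ be the average of $\sigma$ over the cell of $x$, and let $\bar J_{xy}$ be the
average of $J_\ga(x'-y')$ over the cells of $x$ and $y$. Riemann integrability gives,
for small $\ga$,
\begin{equation}\label{Riem}
\sup_x\sum_y|J_\ga(x-y)-\bar J_{xy}|\le\eps(\delta),\qquad\lim_{\delta\to0}\eps(\delta)=0 .
\end{equation}
Let $S(t)$ be the entropy of a spin of mean $t$, and set
\[
F_W(u)=\sum_{x\in W}\Big(S(m)-S(u_x)+\frac\beta2(m^2-u_x^2)\Big)
+\frac\beta4\sum_{x,y\in W}\bar J_{xy}(u_x-u_y)^2,
\]
\[
E(Q)=\frac1N\min_\pm\sum_{x\in Q^*}(u_x\mp m)^2 .
\]
The first summand of $F_W$ is at least $c(|u_x|-m)^2$. Moreover $\bar J_{xy}\ge c/N$ for
$|x-y|\le c/\ga$. Comparing neighbouring subcubes of side $c/(2\ga)$, we see that
the second sum, for $W=Q^*$, is at least $c\sum_{Q^*}(u_x-\bar u)^2$, where $\bar u$ is the average over $Q^*$.
Hence $F_{Q^*}\ge cNE(Q)$, and
\begin{equation}\label{coer}
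F_W(u)\ge c_0N\sum_{Q:\,Q^*\subset W}E(Q),
\end{equation}
with $c_0$ independent of $w,\zeta,\delta$.

A box is \emph{good} if $E(Q)\le\zeta$, and \emph{bad} otherwise. The \emph{label} of a
good box is the minimizing sign. For small $\zeta$, adjacent good boxes have the
same label, and good boxes outside $\La$ have label $+$. If $x$ lies in a good box
of label $+$, then
\[
\sum_{y\in\La}K_{xy}1_{\{\sigma_y=-1\}}\le4\beta\big(\rho+C\sqrt\zeta+\eps(\delta)\big).
\]
Since $4\beta\rho\alpha<1$, we can take $\zeta,\delta,h_0$ so small that for all such $x$
\begin{equation}\label{subcrit}
\alpha(h_0)\sum_{y\in\La}K_{xy}1_{\{\sigma_y=-1\}}\le\kappa'<1 .
\end{equation}

The \emph{contours} are the connected components of the $w$-neighbourhood of the set
of bad boxes. The \emph{hull} of a contour $\Ga$ is the union of $\Ga$ and the finite
components of its complement. It has at most $C|\Ga|^{d/(d-1)}$ boxes, and at most $C^j$
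contours of size $j$ have a given box in their hull. A contour is \emph{external} if
it does not lie in the hull of another one.

In each component of $\Ga^c$, the boxes adjacent to $\Ga$ form a connected set \cite{T}.
They are good, so they have a common label. It also follows that the complement of
the external hulls is connected. It therefore consists of good boxes of label $+$.

\subsection{The Peierls Estimate}
\begin{lem}\label{Peierls}
$\bP_\La(\Ga_1,\dots,\Ga_q\text{ are external contours})\le\exp(-cN\sum_i|\Ga_i|)$
for distinct $\Ga_1,\dots,\Ga_q$.
\end{lem}
\begin{proof}
Let $W_0$ be the set of bad boxes of $\Ga=\bigcup_i\Ga_i$. For $j\le w$ let $W_j\subset\Ga$ be its
$j$-neighbourhood, and let $E_j=\sum_{Q\in W_j}E(Q)$. Then
\[
|\Ga|\le(2w+1)^d|W_0|,\qquad E_0\ge\zeta|W_0|,\qquad E_w\le(1+(2w+1)^d)E_0 .
\]
Set $\vartheta=c_0/(2\beta)$ and fix $w$ with $(1+\vartheta)^w>1+(2w+1)^d$. There is then
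$j\in\{1,\dots,w\}$ such that $E_j-E_{j-1}\le\vartheta E_{j-1}$. Write $W=W_j$.

Define a sign $\xi$ outside $W_0$ as follows. On $\Ga\setminus W_0$ it is the label. On a
finite component of $\Ga_i^c$ it is the label of the boundary of that component.
Outside the hulls of the $\Ga_i$ it is $+$. Adjacent boxes have the same $\xi$. Also
$\xi=+$ outside $\La$, since a finite component that meets $\La^c$ has a boundary box in
$\La^c$. There are at most $w3^{|\Ga|}$ choices of $(W_0,\xi,j)$, and we fix one.

Let $H(\sigma)=-\beta\sum_{\{x,y\}}J_\ga(x-y)(\sigma_x\sigma_y-m^2)$. On $W^c$ set
$\sigma'=\xi\sigma$ and $\tau=\xi m$. For $x\in W$ and $y\notin W$,
\[
\sigma_x\sigma_y-m^2=(m\sigma'_y-m^2)+(\sigma_x\tau_y-m^2)+(\sigma_x-\tau_y)(\sigma_y-\tau_y).
\]
Passing from $\sigma$ to $\sigma'$ does not change the interactions within $W^c$. So
$-H(\sigma)=-H(m_W\sigma')+H_1+H_2$, where $m_W\sigma'$ equals $m$ on $W$ and $\sigma'$ on $W^c$, and
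\begin{align*}
H_1&=\frac\beta2\sum_{x,y\in W}J_\ga(x-y)(\sigma_x\sigma_y-m^2)
+\beta\sum_{x\in W,\,y\notin W}J_\ga(x-y)(\sigma_x\tau_y-m^2),\\
H_2&=\beta\sum_{x\in W,\,y\notin W}J_\ga(x-y)(\sigma_x-\tau_y)(\sigma_y-\tau_y).
\end{align*}
By \eqref{Riem} we may replace $J_\ga$ by $\bar J$, and then $\sigma$ by $u$, with an error
$C\eps(\delta)N|\Ga|$. Up to this error, $H_2\le\beta N(E_j-E_{j-1})\le\frac12c_0NE_{j-1}$.
Using $u_x\tau_y\le(u_x^2+m^2)/2$ and \eqref{coer}, we have up to the same error
\[
H_1+\sum_{x\in W}\big(S(u_x)-S(m)\big)\le-F_W(u)\le-c_0NE_{j-1}.
\]
There are at most $N^{C_\delta|\Ga|}$ profiles $u$ on $W$. Each comes from at most
$\exp\sum_{x\in W\cap\La}S(u_x)$ configurations in $W\cap\La$. On the other hand, Jensen's
inequality for independent spins of mean $m$ in $W\cap\La$ shows that the partition function is
at least
\[
\sum_{\sigma'}\exp\Big(-H(m_W\sigma')+\sum_{x\in W\cap\La}S(m)\Big).
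\]
Since $E_{j-1}\ge\zeta|W_0|$, the probability of the lemma is at most
\[
w3^{|\Ga|}\exp\Big(\big[-\tfrac12c_0\zeta(2w+1)^{-d}N+C\eps(\delta)N+C_\delta\log N\big]|\Ga|\Big).
\]
It remains to take $\delta$, and then $\ga$, small.
\end{proof}

Fix $\eps>0$ with $\kappa'+4\beta\eps<1$. For $n\ge1$ let $s=\lceil\eps n/(2^dN)\rceil$.
Let $\mathcal B_n$ be the event that some connected set of at most $n$ boxes,
containing the box of $x$, meets external hulls whose sizes add up to at least $s$.

\begin{lem}\label{animal}
$\bP_\La(\mathcal B_n)\le e^{-c\Phi(n)}$.
\end{lem}
\begin{proof}
Let $L=s^{1-1/d}$. We have $n\le CNs$ and $NL\ge c\Phi(n)$. The probability that the
hull of an external contour of size at least $L$ is met is at most
$(2n+1)^d\sum_{j\ge L}C^je^{-cNj}\le e^{-c'NL}$.

Suppose that this does not happen. Sort the contours whose hulls are met into classes
$2^i\le|\Ga|<2^{i+1}$, where $2^i<L$. The numbers $w_i=2^{-i}+(2^i/L)^{1/(d-1)}$ have a
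bounded sum. So some class $i$ contains at least
\[
q=\big\lceil cw_is\,2^{-id/(d-1)}\big\rceil
\]
contours, and $q\le n$. The two terms of $w_i$ give, respectively, $n/q\le CN2^{3i}$ and
$q2^i\ge cL$.

The connected set is covered by a walk of at most $2n$ steps that starts at the box of $x$.
Mark on this walk one box in each of $q$ hulls of class $i$. The successive distances
between the marks add up to at most $2n$, so there are at most $(Cn/q)^{(d+1)q}$ choices
of marks. By Lemma \ref{Peierls}, class $i$ contributes at most
\[
(CN2^{3i})^{(d+1)q}e^{-cNq2^i}\le e^{-cNq2^i/2}\le e^{-c'NL}.
\]
There are at most $1+\log_2L$ classes.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}\label{Sproof}
By Lemma \ref{mono} we may assume that $\La$ is a cube made of boxes and that the
couplings are the full ones. By \eqref{pi} it suffices to consider the event that
$\cC_x$ is minus and has at least $n$ edges. Given $\sigma$, the edges between minus
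spins are Poisson with means at most $\alpha(h_0)K_e$. Raise the means to this value. The
conditional probability of the event is then a decreasing function of $\sigma$. By
the FKG inequality, we may draw $\sigma$ from the measure at $h=0$.

Fix $\sigma\notin\mathcal B_n$. Explore the cluster one vertex at a time, revealing at each step
all edges from the current vertex to the vertices not yet treated. If the cluster has at least
$n$ edges, then $n$ edges are revealed during the first $n$ steps. The vertices treated
in these steps form a connected set, so at most $2^dN(s-1)<\eps n$ of them lie in external
hulls. The number of edges revealed at one step is Poisson. Its mean is at most
$4\beta$ in a hull, and at most $\kappa'$ elsewhere, by \eqref{subcrit}. The total is thus
dominated by a Poisson variable of mean $(\kappa'+4\beta\eps)n$, and it reaches $n$ with
probability at most $e^{-cn}$. Lemma \ref{animal} concludes the proof.\qed

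\section{Restricted Partition Functions}\label{Sres}
In Sections \ref{Sres} and \ref{Shigh} the measure $\bP_\La$ is the one at $h=0$, and
the field is treated as a perturbation. Write $\eta(D)=\sum_{x\in D}\eta_x$ and
$Z_\La(z)=\bE_\La e^{z\eta(\La)}$. Then
\begin{equation}\label{pZ}
\beta p_\ga(h)=\beta p_\ga(0)+\beta mh+\lim_{\La\nearrow\bZ^d}|\La|^{-1}\log Z_\La(-2\beta h).
\end{equation}
Define the \emph{cost} $I(n)$, an increasing function of $n$, by
\[
e^{-I(n)}=\sup_\La\bP_\La(|\cC_0|\ge n)=\lim_{\La\nearrow\bZ^d}\bP_\La(|\cC_0|\ge n).
\]
The equality follows from Lemma \ref{mono}. By Proposition \ref{tail},
\begin{equation}\label{Ilow}
I(n)\ge c\Phi(n)\qquad(n\ge N).
\end{equation}

For an integer $n\ge N$ and $t\in[0,1]$, give a cluster the weight $1$, $t$ or $0$ according as it
has fewer than $n$, exactly $n$, or more than $n$ vertices. Let $X$ be the product of the
weights of all clusters, and set
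\[
Z_\La^{n,t}(z)=\bE_\La\big[Xe^{z\eta(\La)}\big].
\]
Given $\theta$ and $r_0$, we call $r$ \emph{$n$-admissible} if $1/n\le r\le r_0$ and
\begin{equation}\label{adm}
I(j)\ge(\alpha+3\theta)\,rj\qquad\text{for all }N\le j\le n .
\end{equation}
Let $U_r=\{z\in\mathbb C:\operatorname{dist}(z,[-r_0,0])\le r\}$ and $|z|_r=\max(r,|z|)$.

\begin{pro}\label{zerofree}
For every $\theta\in(0,\frac14]$ there is $r_0>0$ such that the following holds for
small $\ga$. Let $n\ge N$, $t\in[0,1]$, and let $r$ be $n$-admissible. Then for all finite $\La$,
$x\in\La$ and $z\in U_r$, we have $Z^{n,t}_\La(z)\ne0$ and
\[
\big|\log\big(Z_\La^{n,t}(z)/Z_{\La\setminus x}^{n,t}(z)\big)\big|\le\theta|z|_r .
\]
\end{pro}

The coefficient $\alpha$ in \eqref{adm} is the natural one, because a minus cluster with $j$ vertices
has weight $e^{\alpha zj}$. The freedom to take $\theta$ small will be essential.

\begin{proof}
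Constants may depend on $\theta$, but not on $r_0$. We drop the indices $n,t$.

\emph{Step 1: a moment bound.} If $|\cC|\le n$, let $Y(\cC)=e^{(\alpha+\theta)r|\cC|}$ for a
minus cluster and $Y(\cC)=e^{2r_0|\cC|}$ for a plus cluster. If $|\cC|>n$, let $Y(\cC)=1$. On
$U_r$ we have $|z|_r\le2r_0$ and $\alpha\re z+\theta|z|_r\le(\alpha+\theta)r$. Hence
\begin{equation}\label{Ybound}
|e^{z\eta(\cC)}|\,e^{\theta|z|_r|\cC|}\le Y(\cC)\qquad\text{if }|\cC|\le n .
\end{equation}
We claim that $\bE\,Y(\cC_x)^{1+\theta}\le C$, in any volume and also for reduced couplings. For small
$r_0$, plus clusters are handled by Lemma \ref{plus}, and clusters with fewer than $N$
vertices by Proposition \ref{tail}. By \eqref{adm}, minus clusters of size $j\in[N,n]$ contribute at
most $e^{-\theta I(j)/4}$, which is summable by \eqref{Ilow}.

Let $D=\cC_x\cup\cC_y$, and let $Y_D$ be the product of $Y$ over the one or two
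clusters of $D$. The Markov property gives $\bE\,Y_D^{1+\theta}\le C$. All moments of
$|D|$ are bounded, by Proposition \ref{tail}. So H\"older's inequality gives, for every event $A$,
\begin{equation}\label{Holder}
\bE\big[|D|^2Y_D;A\big]\le C\,\bP(A)^{c}.
\end{equation}
For $A=\{|D|\ge n\}$ the right side is at most $Ce^{-c\sqrt n}$. Since $r\ge1/n$ and $n\ge N$,
this is $o(1)r$. Here $o(1)$ refers to $\ga\to0$ and is uniform in all other parameters.

\emph{Step 2: interpolation.} We argue by induction on $|\La|$, starting from
$Z_\emptyset=1$. Multiply all couplings at $x$ by $s\in[0,1]$, and let $\bE_s$ be the corresponding
expectation. Let $\Psi=Xe^{z\eta(\La)}$. Then $\bE_1\Psi=Z_\La$, and
\[
\bE_0\Psi=Z_{\La\setminus x}\,\mu(e^{z\eta_x})=(1+O(|z|^2))Z_{\La\setminus x}.
\]
Differentiating \eqref{joint} gives, with $b_y=\bE_s\eta_x\eta_y$,
\begin{equation}\label{deriv}
\frac{d}{ds}\bE_s\Psi=\sum_{y\in\La}K_{xy}\Big\{\bE_s\big[(\eta_x\eta_y-b_y)\Psi\big]
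+\bE_s\big[a_{xy}(\Psi^{xy}-\Psi)\big]\Big\},
\end{equation}
where $\Psi^{xy}$ is $\Psi$ evaluated after adding an edge on $\{x,y\}$.

Divide by $Z_{\La\setminus x}$ and condition on the clusters of $x$ and $y$. By the Markov property, $\Psi$ is
replaced by $X_De^\psi$, where $X_D$ is the weight of the clusters of $D$ and
\[
\psi=z\eta(D)+\log\big(Z_{\La\setminus D}/Z_{\La\setminus x}\big).
\]
By the induction hypothesis, the logarithm has modulus at most $\theta|z|_r|D|$. So
$|\psi|\le2|z|_r|D|$. By \eqref{Ybound}, $|e^\psi|\le Y_D$ unless a cluster of $D$ has more than
$n$ vertices. In that case $\Psi=\Psi^{xy}=0$.

\emph{Step 3: estimates.} The second term in the braces of \eqref{deriv} vanishes on
$\{|D|<n\}$, so it contributes $o(1)r$. The first term becomes
\[
\bE_s\big[(\eta_x\eta_y-b_y)(X_De^\psi-1)\big].
\]
The event $\{|D|\ge n\}$ again contributes $o(1)r$. On its complement $X_D=1$, and
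\[
|e^\psi-1|\le|\psi|Y_D,\qquad|e^\psi-1-\psi|\le|\psi|^2Y_D .
\]
Let $\mathcal T$ be the event that $\cC_x$ and $\cC_y$ are distinct trees. By Corollary
\ref{trees}, $\bP_s(\mathcal T^c)\le3\eps_\ga$. On $\mathcal T$, given $\omega$, the variables
$\eta_x,\eta_y$ are independent and centred, by \eqref{pi}. Hence on $\mathcal T$
\[
\bE_s[\eta_x\eta_y|\omega]=0,\qquad\bE_s[\eta_x\eta_y\psi|\omega]=0 .
\]
The first identity gives $|b_y|\le3\eps_\ga$. By \eqref{Holder}, the terms with $b_y$ or with
$\mathcal T^c$ contribute $o(1)|z|_r$. By the second identity, the remaining term is at most $C|z|_r^2$.
Since $\sum_yK_{xy}\le4\beta$, we obtain
\[
|Z_\La/Z_{\La\setminus x}-1|\le C(r_0+o(1))|z|_r .
\]
This is at most $\theta|z|_r/2$ for small $r_0$ and $\ga$, which closes the induction.
\end{proof}

\section{Derivatives of High Order}\label{Shigh}
We now introduce the clusters in order of size, as Isakov does with contours. We have
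$Z^{n,0}_\La=Z^{n-1,1}_\La$, and $Z_\La^{n,1}=Z_\La$ for $n\ge|\La|$. Differentiating in $t$
and using the Markov property gives, for real $z$ and any integer $n_*\ge N$,
\begin{equation}\label{Isakov}
\log Z_\La(z)=\log Z_\La^{n_*,1}(z)+\sum_{n>n_*}\;\sum_{\cC:|\cC|=n}\bP_\La(\cC)
\int_0^1e^{z\eta(\cC)+\varphi_{\cC,t}(z)}\,dt .
\end{equation}
Here $\bP_\La(\cC)$ is the probability that $\cC$ is a cluster, and
$\varphi_{\cC,t}=\log(Z^{n,t}_{\La\setminus\cC}/Z_\La^{n,t})$. If $r$ is $n$-admissible, then by Proposition
\ref{zerofree} the functions $\varphi_{\cC,t}$ and $\log Z_\La^{n,1}$ are analytic on $U_r$ and real
on the real axis, and
\begin{equation}\label{phib}
|\varphi_{\cC,t}(z)|\le\theta|z|_r\,n,\qquad|\log Z_\La^{n,1}(z)|\le\theta|z|_r|\La| .
\end{equation}
For each sign, $\sum_{|\cC|=n}\bP_\La(\cC)=n^{-1}\sum_x\bP_\La(|\cC_x|=n)$, where both sides are
restricted to clusters of that sign. The parameter $\theta\le m/4$ is fixed in Section
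\ref{Slb}. It depends only on $d$ and $\beta$.

\subsection{The Upper Bound}
Let $n_*=\lceil N\rceil$ and $r(n)=c_1(N/n)^{1/d}$. For small $c_1$, the radius $r(n)$ is
$n$-admissible by \eqref{Ilow}. By \eqref{Ybound}, \eqref{Ilow} and Lemma \ref{plus}, the $n$-th term
of \eqref{Isakov} is at most $|\La|e^{-c\Phi(n)}$ on $U_{r(n)}$. Cauchy's formula gives, for
$z\in[-r_0,0]$ and $k\ge1$,
\[
\frac{|\partial_z^k\log Z_\La(z)|}{k!\,|\La|}\le r(n_*)^{-k}+\sum_{n>n_*}e^{-c\Phi(n)}r(n)^{-k}\le(CB_k)^k .
\]
In the last step we set $y=(n/N)^{1-1/d}\ge1$ and used $e^{-cNy/2}y^{k/(d-1)}\le(CB_k)^k$.

Take $h_0\le r_0/(2\beta)$. By the Arzel\`a--Ascoli theorem, the limit in \eqref{pZ} is $C^\infty$
on $[0,h_0]$, and all derivatives converge uniformly there. This proves part 1) of
Theorem \ref{T1}.

\subsection{Existence of Droplets}
\begin{lem}\label{exist}
For every integer $n\ge CN$ there is $j\in[N,n]$ with $I(j)\le C(N/n)^{1/d}j$.
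\end{lem}
\begin{proof}
Let $r=A(N/n)^{1/d}$, with $A$ a large constant. We have $1/n\le r\le r_0$ when $n/N$ is large.
It suffices to show that \eqref{adm} fails. Suppose it holds, and let $\La$ be a cube with
$2^{-d}n\le|\La|\le n$. Then $Z_\La=Z_\La^{n,1}$, so $\log Z_\La(r)\le mr|\La|/4$ by \eqref{phib}.

The boundary condition changes the energy by at most $C\Phi(n)$, and the measure with free
boundary condition is symmetric. Hence $\bP_\La(\sum_{x\in\La}\sigma_x\le0)\ge e^{-C\Phi(n)}$. On this
event $\eta(\La)\ge m|\La|/2$, so $\log Z_\La(r)\ge mr|\La|/2-C\Phi(n)$. Since
$r|\La|\ge2^{-d}A\Phi(n)$, this is a contradiction for large $A$.
\end{proof}

\subsection{The Lower Bound}\label{Slb}
Let $a=1-\frac1{2d}$ and $a'=\frac{1+a}2$. The function $1-1/b-(\log b)/a$ is strictly decreasing
on $[a,1]$ and vanishes at $b=1$. So it is at least some $\phi>0$ on $[a,a']$. Fix
$\lambda\in(1,2)$ such that
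\[
\lambda^2a'<1,\qquad(2/a)\log\lambda\le\phi/4 .
\]
Then fix $\theta\le m/4$ so small that $\alpha+3\theta\le\lambda\alpha$, and that Lemma \ref{SP} holds with
this $\lambda$, $\eps=\phi/4$ and $\theta_1=4\theta$.

\emph{Choice of the size.} Let $n_2$ be an integer with $n_2/N$ large. Let $n_1$ minimize
$I(j)/j^a$ over $N\le j\le n_2$. By Lemma \ref{exist} and \eqref{Ilow},
\[
cN^{1/d}n_1^{-1/(2d)}\le I(n_1)/n_1^a\le CN^{1/d}n_2^{-1/(2d)} .
\]
Therefore
\begin{equation}\label{n1}
cn_2\le n_1\le n_2,\qquad c\Phi(n_2)\le I(n_1)\le C\Phi(n_2).
\end{equation}
Let $k$ be any integer such that $b:=k/I(n_1)\in[a,a']$. Define
\[
n_*=\big\lceil(\lambda^2b)^{1/a}n_1\big\rceil<n_1,\qquad
r(n)=\frac{\lambda k}{\alpha n}\quad(n\ge n_*),\qquad
\Theta=\Big(\frac{\alpha n_*}k\Big)^k .
\]
By \eqref{n1}, $k/n_*\le C(N/n_2)^{1/d}$ is small, and $n_*\ge N$. In particular
$1/n\le r(n)\le r_0$. For $N\le j\le n_*$, the choice of $n_1$ gives
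\[
I(j)\ge I(n_1)\Big(\frac{n_*}{n_1}\Big)^a\Big(\frac j{n_*}\Big)^a\ge\lambda^2k\,\frac j{n_*}.
\]
For $j\ge n_*$ we have $I(j)\ge I(n_*)\ge\lambda^2k$. Thus $I(j)\ge\lambda^2kj/n=\lambda\alpha\,r(n)j$ whenever
$n\ge n_*$ and $N\le j\le n$. So $r(n)$ is $n$-admissible. We now estimate the coefficient of $z^k$ in
\eqref{Isakov}, using the disc $|z|\le r(n)$ for the clusters of size $n$.

\emph{Small clusters.} By \eqref{phib}, $|[z^k]\log Z_\La^{n_*,1}|\le|\La|\,r(n_*)^{-k}\le|\La|\Theta$.

\emph{Large plus clusters.} On the disc, the integrand in \eqref{Isakov} is at most
$e^{(\rho+\theta)r(n)n}\le e^{3k}$. By Lemma \ref{plus}, their contribution has modulus at most
\[
|\La|\Theta\sum_{n>n_*}Ce^{-cn}e^{3k}(n/n_*)^k\le|\La|\Theta\sum_{n>n_*}Ce^{-(c-4k/n_*)n}\le|\La|\Theta .
\]

\emph{Large minus clusters.} Substitute $z=ky/(\alpha n)$. The integrand becomes $e^{k(y+G(y))}$, with
$|G|\le\theta\lambda/\alpha\le4\theta$ on $|y|\le\lambda$. By Lemma \ref{SP}, its coefficient of $z^k$ is at least
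$(\alpha n/k)^ke^{k(1-\phi/4)}$. All these terms are positive, and we keep only those with
$n\ge n_1$. By \eqref{pi} and $n^{k-1}\ge n_1^{k-1}$, their sum is at least
\[
\frac\rho{n_1}\Big(\frac{\alpha n_1}k\Big)^ke^{k(1-\phi/4)}\sum_{x\in\La}\bP_\La(|\cC_x|\ge n_1).
\]
By Lemma \ref{mono}, the last sum divided by $|\La|$ tends to $e^{-I(n_1)}=e^{-k/b}$. In the
thermodynamic limit, the contribution per site is thus at least
\[
\Theta\,\frac\rho{n_1}\Big(\frac{n_1}{n_*}\,e^{1-1/b-\phi/4}\Big)^k\ge\Theta\,\frac\rho{n_1}\,e^{k\phi/3}\ge3\Theta .
\]
We used the choice of $\phi$ and $\lambda$, and the fact that $k\ge c\sqrt{n_1}$ with $n_1\ge N$ large.

Adding the three contributions gives $\lim_\La|\La|^{-1}[z^k]\log Z_\La\ge\Theta$. By \eqref{n1},
$n_*/k\ge c(n_2/N)^{1/d}\ge c'B_k$. So \eqref{pZ} gives $(-1)^kp_\ga^{(k)}(0)\ge(cB_k)^kk!$. Given
$q\ge N$, choose $n_2$ so that $\Phi(n_2)$ is a large fixed multiple of $q$, up to rounding. Then
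$[aI(n_1),a'I(n_1)]$ lies in $[q,Cq]$ and has length at least $cq$. This proves part 2) of
Theorem \ref{T1}.

\subsection{End of the Proofs of Theorem \ref{T1} and Corollary \ref{C1}}
Let $k\ge N$. By part 2) there is $j\in[k,Ck]$ with $|p_\ga^{(k+j)}(0)|\ge c^jB_k^{k+j}k!\,j!$. Apply
Lemma \ref{Markov} to $f=p_\ga^{(k)}$, at order $j$, with $M=2j$ and $t=\eps/B_k$, where
$0<\eps\le h_0$ is small. By part 1),
\[
t^{2j+1}\|f^{(2j+1)}\|/(2j+1)!\le(C\eps)^{2j}B_k^kk!\,.
\]
Therefore $\|f\|\ge[(c\eps)^j-(C\eps)^{2j}]B_k^kk!$. A small fixed $\eps$ gives part 3).

By part 2), the Taylor series of $p_\ga$ at $0^+$ has radius of convergence zero. So $p_\ga$ has no analytic
continuation. For $f_\ga$ we argue as in \cite{FP1}. On $h>0$ the pressure is analytic \cite{LY}, convex and not affine. It
is therefore strictly convex, and $f_\ga'(p_\ga'(h))=h$. Suppose that $f_\ga$ had an analytic
continuation $\tilde f$ at $m^*$. Differentiating at $h=0^+$ gives $\tilde f''(m^*)p_\ga''(0)=1$. Then
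$\tilde f'$ has an analytic local inverse. This inverse continues $p_\ga'$, a contradiction.\qed

\section{Derivatives of Low Order}\label{Slow}
\subsection{The Metastable Branch}
For $\eps_0>0$ let
\[
\Delta=\big\{h\neq-h_s:\ |h|\le h_s+\eps_0,\ |\arg(h+h_s)|\le3\pi/4\big\},\qquad\tau=|h+h_s| .
\]
\begin{lem}\label{branch}
For small $\eps_0$, the function $m(h)$ extends analytically to $\Delta$ and is bounded there. Moreover
$1-|\kappa(h)|\ge c\sqrt\tau$ on $\Delta$, and $m(h)=m_s+\sqrt{(h+h_s)/(\beta m_s)}+O(\tau)$.
\end{lem}
\begin{proof}
With $x=\beta(m+h)$, the mean field equation reads $h=H(x):=x/\beta-\tanh x$. We have
$\kappa=\beta/\cosh^2x$ and $H'=(1-\kappa)/\beta$. On
\[
\Omega=\{\re x>0,\ |\cosh x|^2>\beta\},
\]
$\tanh x$ is bounded, $|\kappa|<1$ and $H'\ne0$. Let $x_s=\operatorname{artanh}m_s$, so that
$\cosh^2x_s=\beta$. If $x\in\partial\Omega$ has real part $x_1$, then $x_1\ge x_s$ and
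\[
\re H(x)=\frac{x_1-\sinh x_1\cosh x_1}\beta\le\frac{x_s-\sinh x_s\cosh x_s}\beta=-h_s .
\]
So $x(h)$ can be continued along every path in the half-plane $\re h>-h_s$ without leaving $\Omega$.
It defines an analytic function on that half-plane, with $|\kappa|<1$.

Near $x_s$ we have $H(x)+h_s=(m_s/\beta)(x-x_s)^2(1+O(x-x_s))$. This gives the continuation to a slit
neighbourhood of $-h_s$, the expansion of $m$, and $\kappa=1-2\sqrt{\beta m_s(h+h_s)}+O(\tau)$. The bound on
$1-|\kappa|$ follows near $-h_s$ because $|\arg\sqrt{h+h_s}|\le3\pi/8$, and elsewhere by compactness.
\end{proof}

We extract Taylor coefficients with the contour of Flajolet and Odlyzko \cite{FO}. For
$0<\eps\le\eps_0$ let $\mathcal L_\eps$ be the boundary of $\Delta\cap\{\tau\ge\eps\}$. We have
$|h|\ge h_s-\eps$ on its small arc, $|h|\ge h_s+\tau/\sqrt2$ on its two segments, and
$|h|=h_s+\eps_0$ on its large arc. Hence, for $f$ analytic on $\Delta$ and $k\ge1$,
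\begin{equation}\label{transfer}
|[h^k]f|\le Ch_s^{-k}\big(\eps e^{C\eps k}+1/k\big)\sup_{\mathcal L_\eps}|f| .
\end{equation}
The transfer theorem of \cite{FO} states that a function analytic on $\Delta$ which is $O(\tau)$ has
coefficients $O(k^{-2}h_s^{-k})$. With Lemma \ref{branch} and $p_0'=m$, this gives \eqref{MF}.

\subsection{The Loop Expansion}
Let $h\in[0,h_0]$, and use the representation of Section \ref{Sclu} at this field. Let $\Xi_\La(s)$ be
$\Xi_\La$ with $K$ replaced by $sK$, and let
\[
c_j(h)=\lim_{\La\nearrow\bZ^d}|\La|^{-1}[s^j]\log\Xi_\La(s).
\]
The coefficient $[s^j]\log\Xi_\La(s)$ is $1/j!$ times the $j$-th cumulant of $\sum K_{xy}\eta_x\eta_y$ under $\mu$. Expanding it
in the cumulants $u_q$ of a single $\eta_x$ gives the usual linked cluster formula \cite{MM}:
\begin{equation}\label{linked}
c_j(h)=\sum_{\mathcal G}\frac1{|\operatorname{Aut}\mathcal G|}\prod_iu_{\deg i}
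\sum_{(x_i):\,x_1=0}\ \prod_{\{i,i'\}\in\mathcal G}K_{x_ix_{i'}} .
\end{equation}
The sum is over connected multigraphs with $j$ edges, up to isomorphism, and automorphisms act on
half-edges. The positions $x_i\in\bZ^d$ are otherwise unrestricted. We have $u_1=0$ and $u_2=v$.

\begin{lem}\label{trunc}
For $h\in[0,h_0]$ and $1\le L\le N$,
$\big|\beta p_\ga(h)-\beta p_0(h)-\sum_{j\le L}c_j(h)\big|\le Ce^{-cL}$.
\end{lem}
\begin{proof}
We may assume that $L$ is large. Expanding the exponential gives $\Xi_\La(s)=\sum_Gs^{|G|}W(G)$. The sum is over multigraphs $G$ on
$\La$, $|G|$ is the number of edges, and
\[
W(G)=\prod_e\frac{K_e^{G_e}}{G_e!}\prod_x\mu\big(\eta_x^{\deg x}\big).
\]
The moments $\rho\alpha^q+\alpha(-\rho)^q$ are nonnegative, and the first one vanishes. So $W/\Xi_\La$ is a
probability measure on multigraphs without vertices of degree one. Call \emph{polymers} the components of $G$
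that contain an edge. A polymer contains a cycle, and has no more vertices than edges.

Expanding $(\eta_x\eta_y+v)^{\omega_e}$ in \eqref{joint} shows that $\omega$ is distributed as the sum of $G$
and an independent sample of $\Pi_\La$. Each polymer thus lies in a cluster. By Corollary \ref{trees},
the probability $1-\Xi_{\La\setminus x}/\Xi_\La$ that $x$ belongs to a polymer is at most $\eps_\ga$. A given
polymer $P$ therefore occurs with probability at least $W(P)(1-\eps_\ga)^{|P|}$. Proposition
\ref{tail} now gives, for $j\le N$,
\[
\sum_{P\ni x,\ |P|=j}W(P)\le(1-\eps_\ga)^{-j}\min\big(\eps_\ga,Ce^{-c_1j}\big).
\]
Hence $\sum_{P\ni x,\,|P|\le L}W(P)e^{c_1|P|/2}\le c_1/4$ for small $\ga$.

Let $\Xi^L_\La(s)$ be the partition function of vertex-disjoint polymers with at most $L$ edges. For
$|s|\le e^{c_1/4}$, the last bound implies the Koteck\'y--Preiss condition \cite{KP}, with size function
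$c_1/4$ times the number of vertices. So $\log\Xi_\La^L(s)$ is analytic and bounded by $C|\La|$ on this
disc. Its Taylor coefficients up to order $L$ are those of $\log\Xi_\La(s)$. Therefore
\[
\Big|\log\Xi^L_\La(1)-\sum_{j\le L}[s^j]\log\Xi_\La(s)\Big|\le C|\La|e^{-c_1L/4}.
\]
Finally, $\Xi_\La^L(1)/\Xi_\La$ is at least the probability that no cluster has more than $L$ edges.
Revealing the clusters one by one, the Markov property and Proposition \ref{tail} bound this
probability below by $(1-Ce^{-cL})^{|\La|}$. We conclude with \eqref{pXi}.
\end{proof}

\subsection{Diagrams near the Spinodal}
Take $L=\lfloor c_2N\rfloor$, with $c_2$ small, and write $\sum_{j\le L}c_j=\sum_{\ell=1}^Lf_\ell$. Here $f_\ell$
collects the diagrams with $\ell$ independent cycles. The $f_\ell$ are polynomials in $m(h)$, and so are
analytic on $\Delta$. Let $g(\tau)=1$ if $d\ge3$, and $g(\tau)=\log(2+1/\tau)$ if $d=2$.

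\begin{lem}\label{diag}
On $\Delta$ we have $|f_1|\le C/N$ and $|f_1'|\le Cg(\tau)\tau^{-1/2}/N$. For $\ell\ge2$,
\[
|f_\ell|\le\ell!\,\big(Cg(\tau)/N\big)^\ell\,\tau^{3/2-\ell},
\]
with $C$ independent of $c_2$.
\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{heat}
\sup_xJ_\ga^{*i}(x)\le CN^{-1}i^{-d/2}.
\end{equation}
Indeed, $J_\ga=cU+(1-c)U'$, where $U$ is the uniform distribution on a cube of side of order $\ga^{-1}$ and
$U'\le C/N$ is a probability distribution. In the binomial expansion of $J_\ga^{*i}$, the terms with at least
$ci/2$ factors $U$ satisfy \eqref{heat}, by the corresponding bound in each coordinate. The other terms
are at most $C/N$ and have total weight at most $e^{-c'i}$.

We have $f_1=\sum_{j=2}^L\kappa^jJ_\ga^{*j}(0)/(2j)$. Also $\kappa'=-2\beta m\kappa/(1-\kappa)=O(\tau^{-1/2})$. The
bounds on $f_1$ follow from \eqref{heat} and Lemma \ref{branch}.

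A diagram with $\ell\ge2$ is a subdivision of a \emph{kernel}, a multigraph with all degrees at least $3$.
The kernel has $V\le2\ell-2$ vertices and $E=V+\ell-1$ edges. Take absolute values in \eqref{linked} and sum over all subdivisions.
This replaces each edge of the kernel by $\bar K=\sum_{i\ge1}|v|^{i-1}K^{*i}$. By \eqref{heat} and Lemma
\ref{branch},
\[
\sum_x\bar K(x)\le C\tau^{-1/2},\qquad\sup_x\bar K(x)\le Cg(\tau)/N .
\]
Use the first bound on the $V-1\le2\ell-3$ edges of a spanning tree, and the second on the $\ell$ other
edges. The sum over positions is then at most $(Cg(\tau)/N)^\ell\tau^{3/2-\ell}$.

Since $\rho(h)$ is bounded on $\Delta$, the function $\log(1-\rho+\rho e^y)$ is analytic and bounded on a fixed disc.
So $|u_q|\le C^qq!$. Counting the pairings of half-edges, the sum over kernels of
$\prod_i|u_{\deg i}|/|\operatorname{Aut}|$ is at most
\[
\sum_{V\le2\ell-2}\frac{(2E-1)!!}{V!}\sum_{q_1+\dots+q_V=2E}\ \prod_i\frac{|u_{q_i}|}{q_i!}
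\le\sum_{V\le2\ell-2}C^E\frac{E!}{V!}\le C^\ell\ell!\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $kg_k\le cN$. We first apply \eqref{transfer} with $\eps=\min(\ell/k,\eps_0)$. For $\ell=1$ we apply it to
$f_1'$, at order $k-1$ (the case $k=1$ is immediate), and get
\[
|[h^k]f_1|\le C(kg_k/N)\,k^{-5/2}h_s^{-k}.
\]
For $2\le\ell\le\eps_0k$ we get
\[
|[h^k]f_\ell|\le\frac{h_s^{-k}}k\,\ell!\Big(\frac{Cg_k}N\Big)^\ell\Big(\frac\ell k\Big)^{3/2-\ell}
\le\Big(\frac{C'kg_k}N\Big)^\ell k^{-5/2}h_s^{-k}.
\]
For $\ell\ge2$ with $\ell>\eps_0k$ we have $k^{5/2}\le C^\ell$, and we get
$|[h^k]f_\ell|\le(C\ell/N)^\ell k^{-5/2}h_s^{-k}$. If $c_2$ is small, then
$\sum_{\ell=2}^L(C\ell/N)^\ell\le C/N^2$. Summing over $\ell$, we find for small $c$
\begin{equation}\label{sumf}
\sum_{\ell=1}^L|[h^k]f_\ell|\le C(kg_k/N)\,k^{-5/2}h_s^{-k}.
\end{equation}
In the same way, Lemma \ref{diag} gives $\sum_\ell|f_\ell|\le C/N$ on $\Delta\cap\{\tau\ge h_s/2\}$.

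It remains to treat $R=\beta p_\ga-\beta p_0-\sum_\ell f_\ell$. We may assume $h_0\le h_s/2$. By Lemma \ref{trunc},
$|R|\le Ce^{-cN}$ on $[0,h_0]$. In particular $|p_\ga(0)-p_0(0)|\le C/N$. Let $M=\lfloor N\rfloor$. We have
$|R^{(M+1)}|\le C^{M+1}(M+1)!$ on $[0,h_0]$. This follows from Theorem \ref{T1} for $p_\ga$, and from
Cauchy's formula for the other terms. Lemma \ref{Markov}, with a small fixed $t$, gives
\[
|R^{(k)}(0)|/k!\le(CN^2/k^2)^ke^{-c_3N}.
\]
If $k/N$ is below a small constant, then $(Ch_sN^2/k^2)^k\le e^{c_3N/2}$. So this term is smaller than the
right side of \eqref{sumf}.\qed

\section{Conclusion}
At every $\beta>1$, the Taylor series of the Kac pressure at coexistence diverges. Its first terms nevertheless
reproduce the van der Waals metastable branch, up to and including the spinodal. The reason is that
a droplet of volume $n\ge\ga^{-d}$ costs at least of order $\ga^{-1}n^{1-1/d}$. Even the smallest droplets have probability
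$e^{-c\ga^{-d}}$, and they can only be seen in derivatives of order at least $c\ga^{-d}$.

Some questions remain. Our constants, including $\ga_0$, depend on $\beta$, whereas the bounds of \cite{FP1} are uniform
in large $\beta$. The lower bound at the single point $h=0$ is proved for a set of orders of positive lower
density, and not for all large $k$. Finally, we have not determined the limit of
$|p_\ga^{(k)}(0)/k!|^{1/k}$ when $k\ga^d$ tends to a large constant. We expect it to be governed by the
free energy of the critical droplet of the Lebowitz--Penrose functional.

\appendix
\section{Stationary Phase and Interpolation}\label{App}
The first lemma is a form of Isakov's estimate \cite{I,FP1}.

\begin{lem}\label{SP}
Let $\lambda>1$ and $\eps>0$. For all small $\theta_1>0$ and all large $k$, the following holds. If $G$ is analytic on
$|y|<\lambda$, real on the real axis, and $|G|\le\theta_1$, then $[y^k]e^{k(y+G(y))}\ge e^{k(1-\eps)}$.
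\end{lem}
\begin{proof}
The first three derivatives of $G$ are $O(\theta_1)$ on $|y|\le(1+\lambda)/2$. So there is a real
$y_0=1+O(\theta_1)$ with $y_0(1+G'(y_0))=1$. Set $\phi(t)=y_0e^{it}+G(y_0e^{it})-it$. The coefficient equals
\[
\frac{e^{k\phi(0)}}{2\pi y_0^k}\int_{-\pi}^\pi e^{k(\phi(t)-\phi(0))}\,dt .
\]
We have $\phi'(0)=0$, the number $\phi''(0)=-1+O(\theta_1)$ is real, and $\phi'''$ is bounded. Since
$\re G(y_0e^{it})$ is even in $t$,
\[
\re\phi(t)-\phi(0)\le-y_0(1-\cos t)+C\theta_1t^2\le-t^2/10 .
\]
Rescaling $t$ by $\sqrt k$ shows that the integral is $(1+o(1))\sqrt{2\pi/(k|\phi''(0)|)}$, uniformly in $G$.
Finally $\phi(0)-\log y_0=1+O(\theta_1)$.
\end{proof}

\begin{lem}\label{Markov}
If $f\in C^{M+1}[0,t]$ and $1\le j\le M$, then, with sup norms on $[0,t]$,
\[
\frac{|f^{(j)}(0)|}{j!}\le\Big(\frac{e^2M^2}{j^2t}\Big)^j\Big(\|f\|+\frac{t^{M+1}\|f^{(M+1)}\|}{(M+1)!}\Big).
\]
\end{lem}
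\begin{proof}
The last factor bounds the norm of the Taylor polynomial $P$ of degree $M$ at $0$. The inequality of V.~Markov \cite{R} gives
$\|P^{(j)}\|\le(2/t)^jM^{2j}\|P\|/(2j-1)!!$. Now use $j!\,(2j-1)!!=2^{-j}(2j)!\ge2^{-j}(2j/e)^{2j}$.
\end{proof}

\begin{thebibliography}{SWW}
\bibitem[AMS]{AMS} An X., Mesterh\'azy D., Stephanov M.A., \emph{On spinodal points and Lee--Yang edge singularities}, arXiv:1707.06447.
\bibitem[BZ1]{BZ1} Bovier A., Zahradn\'\i k M., \emph{The low-temperature phase of Kac--Ising models}, J. Stat. Phys. \textbf{87}, 311--332, 1997.
\bibitem[BZ2]{BZ2} Bovier A., Zahradn\'\i k M., \emph{Cluster expansions and Pirogov--Sinai theory for long range spin systems}, Markov Proc. Rel. Fields \textbf{8}, 443--478, 2002.
\bibitem[CC]{CC} Chertkov M., Chernyak V.Y., \emph{Loop series for discrete statistical models on graphs}, J. Stat. Mech., P06009, 2006.
\bibitem[CK]{CK} Coniglio A., Klein W., \emph{Clusters and Ising critical droplets: a renormalisation group approach}, J. Phys. A \textbf{13}, 2775, 1980.
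\bibitem[CP]{CP} Cassandro M., Presutti E., \emph{Phase transitions in Ising systems with long but finite range interactions}, Markov Proc. Rel. Fields \textbf{2}, 241--262, 1996.
\bibitem[DG]{DG} D'Alimonte L., Gassmann L., \emph{Uniform analyticity of local observables in FK-percolation and analyticity of the Ising spontaneous magnetisation}, arXiv:2604.18558.
\bibitem[ES]{ES} Edwards R.G., Sokal A.D., \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D \textbf{38}, 2009--2012, 1988.
\bibitem[F]{F} Fisher M.E., \emph{The theory of condensation and the critical point}, Physics \textbf{3}, 255--283, 1967.
\bibitem[FO]{FO} Flajolet P., Odlyzko A., \emph{Singularity analysis of generating functions}, SIAM J. Discrete Math. \textbf{3}, 216--240, 1990.
\bibitem[FP1]{FP1} Friedli S., Pfister C.-E., \emph{Non-analyticity and the van der Waals limit}, J. Stat. Phys. \textbf{114}, 665--734, 2004; cond-mat/0302480.
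\bibitem[FP2]{FP2} Friedli S., Pfister C.-E., \emph{On the singularity of the free energy at a first order phase transition}, Commun. Math. Phys. \textbf{245}, 69--103, 2004.
\bibitem[FP3]{FP3} Friedli S., Pfister C.-E., \emph{Rigorous analysis of singularities and absence of analytic continuation at first order phase transition points in lattice spin models}, Phys. Rev. Lett. \textbf{92}, 015702, 2004.
\bibitem[H]{H} Holley R., \emph{Remarks on the FKG inequalities}, Commun. Math. Phys. \textbf{36}, 227--231, 1974.
\bibitem[I]{I} Isakov S.N., \emph{Nonanalytic features of the first order phase transition in the Ising model}, Commun. Math. Phys. \textbf{95}, 427--443, 1984.
\bibitem[K]{K} Klein W., \emph{Percolation, droplet models, and spinodal points}, Phys. Rev. Lett. \textbf{65}, 1462, 1990.
\bibitem[KP]{KP} Koteck\'y R., Preiss D., \emph{Cluster expansion for abstract polymer models}, Commun. Math. Phys. \textbf{103}, 491--498, 1986.
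\bibitem[KS]{KS} Kunz H., Souillard B., \emph{Essential singularity in percolation problems and asymptotic behavior of cluster size distribution}, J. Stat. Phys. \textbf{19}, 77--106, 1978.
\bibitem[L]{L} Langer J.S., \emph{Theory of the condensation point}, Ann. Phys. \textbf{41}, 108--157, 1967.
\bibitem[LP]{LP} Lebowitz J.L., Penrose O., \emph{Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition}, J. Math. Phys. \textbf{7}, 98--113, 1966.
\bibitem[LY]{LY} Lee T.D., Yang C.N., \emph{Statistical theory of equations of state and phase transitions II}, Phys. Rev. \textbf{87}, 410--419, 1952.
\bibitem[MM]{MM} Malyshev V.A., Minlos R.A., \emph{Gibbs Random Fields: Cluster Expansions}, Kluwer, 1991.
\bibitem[O]{O} Ott S., \emph{Weak mixing and analyticity of the pressure in the Ising model}, Commun. Math. Phys. \textbf{377}, 675--696, 2020.
\bibitem[R]{R} Rivlin T.J., \emph{Chebyshev Polynomials}, 2nd ed., Wiley, 1990.
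\bibitem[SWW]{SWW} Sudderth E.B., Wainwright M.J., Willsky A.S., \emph{Loop series and Bethe variational bounds in attractive graphical models}, Adv. Neural Inf. Process. Syst. \textbf{20}, 1425--1432, 2007.
\bibitem[T]{T} Tim\'ar \'A., \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141}, 475--480, 2013.
\end{thebibliography}
\end{document}
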